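\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\Si{{\mathbf{S}}}
\def\E{{\mathcal{E}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A second main theorem for Gauss maps]{A second main theorem for the Gauss map of minimal surfaces with quadratic area growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53A10, 30D35; Secondary 53C42}

\begin{abstract}
We prove a sharp second main theorem for the Gauss map of a properly immersed minimal surface in Euclidean three-space with quadratic area growth and infinite total curvature. If at most $k$ of the given values lie on any one great circle, then their defects add up to at most $\min\{k,4\}$. Thus, for values in general position, Fujimoto's number $4$ drops to Nevanlinna's number $2$, and all exceptional values lie on a single great circle. We apply a local form of the theorem to embedded minimal surfaces and to Osserman's problem.
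\end{abstract}

\maketitle

\section*{Introduction}
By Nevanlinna's second main theorem, the defects of a nonconstant meromorphic function on $\C$ add up to at most $2$. Ahlfors \cite{Ah} and Chern \cite{Ch} identified this $2$ as the Euler number of the target sphere. On a Riemann surface of infinite topology the theorem acquires a further term, coming from the Euler number of the domain, and the bound $2$ is lost.

For the Gauss map of a nonflat complete minimal surface in $\R^3$ the loss is exactly $2$. Fujimoto proved that at most $4$ values are omitted \cite{Fu1} and that suitably modified defects add up to at most $4$ \cite{Fu2}. Mo and Osserman \cite{MO} showed that, if the total curvature is infinite, at most $4$ values are taken only finitely often. Kawakami \cite{Ka} explained the number: for a complete metric $(1+|g|^2)^m|\omega|^2$ the sharp bound is $m+2$, and minimal surfaces have $m=2$. In this theory the position of the values affects only the constants in the curvature estimates (see \cite{Li}). Indeed, the surfaces of Voss omit any four prescribed values \cite[Proposition 1.4]{Ka}.

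Much less is known under global hypotheses on the immersion. For finite total curvature, Osserman \cite{Os} obtained the bound $3$ and asked whether it is attained; see \cite{KW, Ma} for the present state of this problem. For complete embedded surfaces, Meeks, P\'erez and Ros conjecture that only Scherk's surfaces and certain saddle towers of Karcher omit three or more values \cite[Conjecture 15.16]{MPT}. In all of these examples the omitted values lie on a great circle.

We show that the great circle is forced as soon as the area grows quadratically. This class contains the complete surfaces of finite total curvature, as well as many surfaces of infinite genus, such as those of \cite{Kar, Tr}. When the total curvature is infinite, we prove that the loss of $2$ is due entirely to values on a common great circle. For values in general position, Nevanlinna's defect relation holds with its original constant. We assume no embeddedness, symmetry or curvature bound.

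Section 1 states a local inequality (Theorem \ref{main}), derives from it the second main theorem and the defect relation (Corollaries \ref{smt} and \ref{defect}), and shows that they are optimal. Section 2 contains the proof of the local inequality. In Section 3 we obtain a curvature estimate for embedded surfaces of bounded area that omit three linearly independent normals, and we return to the two problems above. We do not settle either of them. For surfaces with quadratic area growth we confirm the position of the omitted values that the conjecture of Meeks, P\'erez and Ros predicts. For Osserman's problem we show that, for a given triple not on a great circle, the genus of any example is bounded in terms of the multiplicities of its ends.

\section{Main results}
By a \emph{minimal surface} we mean a minimal immersion $X\colon\Sigma\to\R^3$ of an oriented surface without boundary, no component of which is flat. We denote its Gauss map by $g\colon\Sigma\to\Si^2$ and its Gaussian curvature by $K$. We say that $X$ is \emph{proper over} an open set $U$ if compact subsets of $U$ have compact preimages. Let $B(x,r)$ be the open ball in $\R^3$, and put $B(r)=B(0,r)$. Areas of, and integrals over, a subset of $\R^3$ always refer to its preimage in $\Sigma$. We set
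$$
A(r)=\frac1{4\pi}\int_{B(r)}|K|,
$$
and we let $n(r,a)$ be the number of solutions of $g=a$ in $X^{-1}(B(r))$, counted with multiplicity. For distinct $a_1,\dots,a_q\in\Si^2$ with $q\ge3$, let $k$ be the largest number of them on one great circle, and put
$$
\kappa=\min\{k,4\}\in\{2,3,4\}.
$$

\begin{theorem}\label{main}
Given $a_1,\dots,a_q$ and $\eps\in(0,1)$, there is a constant $C$ with the following property. Let $X$ be a minimal surface which is proper over $B(2r)$ and satisfies $\Area(B(2r))\le\Lambda r^2$, where $\Lambda\ge1$. Then, for $0<\eta\le1/10$,
\begin{equation}\label{local}
(q-\kappa)A(r)\le\sum_{j=1}^q n\bigl((1+\eta)r,a_j\bigr)+\eps A\bigl((1+\eta)r\bigr)+\eta^{-3}e^{C\Lambda^4}.
\end{equation}
\end{theorem}

A minimal surface has \emph{quadratic area growth} if it is proper over $\R^3$ and $\Area(B(r))/r^2$ is bounded. For such a surface we define the characteristic function, the counting function and the defect by
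$$
T(r)=\int_1^rA(t)\frac{dt}t,\quad N(r,a)=\int_1^rn(t,a)\frac{dt}t,\quad
\delta(a)=1-\limsup_{r\to\infty}\frac{N(r,a)}{T(r)}.
$$

\begin{corollary}[Second main theorem]\label{smt}
Let $X$ have quadratic area growth and infinite total curvature. Then, for every $\eps>0$,
$$
(q-\kappa-\eps)\,T(r)\le\sum_{j=1}^qN(r,a_j)
$$
for all $r\ge 1$ outside a set of finite logarithmic measure.
\end{corollary}

\begin{proof}
Write (\ref{local}) at the radius $t$, with $\eps/2$ in place of $\eps$, and integrate against $dt/t$ from $1$ to $r/(1+\eta)$. Since $T(r)-T(r/(1+\eta))\le\eta A(r)$, we get
\begin{equation}\label{integrated}
(q-\kappa-\eps/2)T(r)\le\sum_jN(r,a_j)+q\eta A(r)+C'\eta^{-3}\log r,
\end{equation}
where $C'$ is independent of $r$ and $\eta$. Put $u=\log r$ and $S=T/u$. Then $S$ is nondecreasing and tends to infinity, because $A$ has these properties. Since $S^{-9/8}\,dS/du$ is integrable at infinity, we have $(A-S)/u=dS/du\le S^{9/8}$ outside a set of $u$ of finite measure. For the remaining large $u$ this gives $A\le2TS^{1/8}$. With $\eta=S^{-1/4}$, the last two terms of (\ref{integrated}) are therefore $O(TS^{-1/8})=o(T)$.
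\end{proof}

\begin{corollary}[Defect relation]\label{defect}
Let $X$ have quadratic area growth and infinite total curvature. Then $\sum_j\delta(a_j)\le\kappa$. In particular,
$$
\sum_{j=1}^q\delta(a_j)\le2
$$
if no three of the $a_j$ lie on a great circle. The values that $g$ takes only finitely often all lie on one great circle.
\end{corollary}

\begin{proof}
The inequalities follow from Corollary \ref{smt}. A value taken finitely often has defect $1$, since $T(r)/\log r\to\infty$. Three linearly independent values have $\kappa=2$, so they cannot all have defect $1$.
\end{proof}

\begin{remark}
The surfaces in Corollary \ref{defect} have infinite genus, by Ilmanen's local Gauss--Bonnet inequality \cite[Theorem 3]{Il}. So the constant $2$ does not come from any simplicity of the topology. Its geometric origin is as follows. A deficient value $a$ requires large, almost flat sheets with normal $a$. The surface is almost a cone at most scales, and in a cone such sheets lie in the plane $a^\perp$. Hence the curvature located in a direction $v$ contributes only to the defects of values on the great circle $v^\perp$. The surfaces of Voss show that the last assertion of Corollary \ref{defect} fails without the area hypothesis.
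\end{remark}

Each of the three values of $\kappa$ is best possible, even for embedded surfaces.

\begin{proposition}\label{towers}
For $m=2,3$, consider the singly periodic surface with Weierstrass data
$$
g=z^{m-1},\qquad \omega=\frac{dz}{z^{2m}+1},
$$
where $\Si^2$ is identified with $\C\cup\{\infty\}$. It is embedded and has quadratic area growth and infinite total curvature. Its Gauss map omits four points of the equator if $m=2$, and three if $m=3$. Every other value has defect $0$. Consequently $\sum_j\delta(a_j)=\kappa$ occurs for each $\kappa\in\{2,3,4\}$, with $q$ arbitrarily large.
\end{proposition}

\begin{proof}
These are the saddle towers of Scherk and Karcher. They are embedded, and the quotient by the vertical period is the sphere punctured at the roots of $z^{2m}=-1$, with ends asymptotic to quotients of vertical half-planes \cite{Kar}. This gives the area growth and the infinite total curvature. The punctures form the full preimage of $\{w^4=-1\}$ if $m=2$, and of $\{w^3=-1\}$ if $m=3$. Any other value $a$ is taken $m-1$ times in each period, so $n(r,a)/A(r)\to1$. For $\kappa=2$, take two of the values omitted when $m=3$. In each case further values can be added without changing $\kappa$.
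\end{proof}

\section{Proof of the main theorem}
Throughout this section, $X$ is proper over a neighborhood of each closed ball that occurs. Cutoff functions are smooth functions of $X$ with values in $[0,1]$ whose first two derivatives are bounded by absolute constants. By minimality, their Laplacians on $\Sigma$ are bounded too.

Let $\mu$ be the measure on $\Sigma$ with density $|K|/4\pi$. The Gauss map is conformal with factor $|K|^{1/2}$, so
\begin{equation}\label{count}
\mu(D)=\frac1{4\pi}\int_{\Si^2}\#\bigl(D\cap g^{-1}(b)\bigr)\,db
\end{equation}
for every Borel set $D\subset\Sigma$. For $y\in\R^3$, the support function $h_y=\langle X-y,g\rangle$ satisfies
\begin{equation}\label{support}
-\Delta h_y=2|K|h_y,\qquad |\nabla h_y|^2=|K|\bigl(|X-y|^2-h_y^2\bigr).
\end{equation}
We need two standard facts about minimal surfaces.

\begin{lemma}[Monotonicity formula {\cite[Chapter 1]{CM}}]\label{mono}
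The ratio $\Area(B(y,R))/R^2$ is nondecreasing in $R$, and
$$
\int_{B(y,R)}\frac{h_y^2}{|X-y|^4}\le\frac{\Area(B(y,R))}{R^2}.
$$
\end{lemma}

\begin{lemma}[{\cite{CS}, \cite[Chapter 2]{CM}}]\label{reg}
There is an absolute constant $\eps_0>0$ such that $\mu(B(6))\le\eps_0$ implies $|K|\le1$ over $B(3)$.
\end{lemma}

We count $a$-points by lifting meridians. Fix $a\in\Si^2$, and let $(t,\vartheta)$ be Mercator coordinates on $\Si^2\setminus\{\pm a\}$. Thus $\vartheta$ is the longitude and $\tanh t=\langle\,\cdot\,,a\rangle$. We regard $t$ and $\vartheta$ as functions on $\Sigma\setminus g^{-1}(\pm a)$. There $t$ is harmonic, and
\begin{equation}\label{mercator}
|\nabla t|=|\nabla\vartheta|=|K|^{1/2}\cosh t.
\end{equation}
For all but countably many $c$, the set $\{\vartheta=c\}$ contains no critical point of $g$. Each of its components is then an arc on which $t$ is strictly monotone. For $p$ on such an arc, the \emph{$a$-ray from $p$} is the part of the arc where $t\ge t(p)$. It is defined for $\mu$-almost every $p$. We say that a ray \emph{leaves} a subset of $\R^3$ if its image under $X$ is not contained in that subset.

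\begin{lemma}\label{rays}
Let $\E_a$ be the set of points $p$ whose $a$-ray leaves $\overline B(X(p),1)$. Then
$$
A(r)\le n(r+2,a)+\mu\bigl(\E_a\cap X^{-1}(B(r))\bigr).
$$
\end{lemma}

\begin{proof}
If $X(p)\in B(r)$ and $p\notin\E_a$, then the $a$-ray from $p$ is relatively compact in $\Sigma$. It is properly embedded in $\Sigma\setminus g^{-1}(\pm a)$, and $g^{-1}(a)$ is discrete. Hence it converges to an $a$-point over $B(r+2)$. Exactly $m$ lifts of a given meridian end at an $a$-point of multiplicity $m$, and each contains at most one preimage of a given value. The assertion now follows from (\ref{count}).
\end{proof}

The next lemma says that few rays travel far unless there is a sheet of definite area with normal close to $\pm a$. It uses the length--area method, as in Gross's star theorem (see \cite{Ne}).

\begin{lemma}\label{escape}
For $0<\tau\le1/10$ there are positive constants $\alpha_0$ and $C$, depending only on $\tau$, with the following property. Suppose that
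$$
\Omega=\{p\in X^{-1}(B(6))\,;\ |g(p)-a|<\tau\ \text{ or }\ |g(p)+a|<\tau\}
$$
has area $\alpha\le\alpha_0$. Then the set $D$ of points over $B(1)$ whose $a$-ray leaves $\overline B(2)$ satisfies
$$
\mu(D)\le C\sqrt\alpha\,\mu(B(6))+C\int_{B(3)}|K|^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $\alpha\le1$ and $s:=\mu(B(6))>0$. Choose $t_0>0$ such that the points of $\Si^2$ with $|t|\ge t_0$ are at distance less than $\tau$ from $\pm a$. Let $\Psi$ be a smooth even convex function with $\Psi=0$ on $[0,t_0]$ and $\Psi'=1$ on $[t_0+1,\infty)$. Put $G=\Psi(t)$. By (\ref{mercator}),
\begin{equation}\label{G}
\Delta G\le C|K|,\qquad |\nabla\vartheta|\le|\nabla G|+C|K|^{1/2}.
\end{equation}
The function $w=\min\{G/s,1\}$ is locally Lipschitz on $\Sigma$ and equals $1$ near $g^{-1}(\pm a)$. Over $B(6)$ its support lies in $\Omega$. Let $\phi$ be a cutoff function supported in $B(6)$ and equal to $1$ on $B(4)$. Multiplying the first inequality of (\ref{G}) by $\phi^2(1-w)/s$ and integrating by parts, we find
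$$
\int\phi^2|\nabla w|^2\le C+2\int_\Omega\phi\,|\nabla\phi|\,|\nabla w|.
$$
Hence $\int_{B(4)}|\nabla w|^2\le C$, and so
\begin{equation}\label{L1}
\int_{B(4)}|\nabla w|\le C\sqrt\alpha.
\end{equation}

\emph{Claim. If $\alpha_0$ is small, then every connected set $\Gamma\subset\{w=1\}$ over $\overline B(2)$ has an image of diameter at most $1/4$.}

Suppose not. Take an orthonormal basis whose vectors all have inner product $1/\sqrt3$ with $a$. For one of these vectors, say $e$, the values of $f=\langle X,e\rangle$ on $\Gamma$ cover an interval $I$ of length $1/8$. In $\Omega$ we have
$$
|\langle g\times e,a\times e\rangle|\ge\tfrac23-\tfrac1{10}>0.
$$
The level curves of $f$ are tangent to $g\times e$. So in $\Omega$ they are regular and $\langle X,a\times e\rangle$ is strictly monotone along them. In particular they do not close up there. For $c\in I$, follow $\{f=c\}$ from a point of $\Gamma$. Either we cover an embedded arc of length $1$ inside $\Omega$, or we first reach a point where $w=0$. In both cases the integral of $1_\Omega+|\nabla w|$ along the part of $\{f=c\}$ over $B(4)$ is at least $1$. Since $|\nabla f|\le1$, the coarea formula and (\ref{L1}) give $1/8\le\alpha+C\sqrt\alpha$. This is false for small $\alpha$, which proves the claim.

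Let $\nu(c)$ be the number of components of $\{\vartheta=c\}$ that meet $D$. Each of them contains an arc over $\overline B(2)$ whose endpoints are at distance at least $1$ in $\R^3$. Since $t$ is monotone on this arc and $\Psi$ is convex, the part of the arc where $G\ge s$ has at most two components. By the claim, the part where $G<s$ has length at least $1/2$. Now (\ref{count}), the coarea formula and (\ref{G}) yield
$$
\mu(D)\le\frac1{2\pi}\int_0^{2\pi}\nu(c)\,dc\le\frac1\pi\int_{B(3)\cap\{G<s\}}|\nabla\vartheta|
\le s\int_{B(3)}|\nabla w|+C\int_{B(3)}|K|^{1/2}.
$$
We conclude by (\ref{L1}).
\end{proof}

In the next two statements, $a_1,a_2,a_3\in\Si^2$ are linearly independent, and constants may depend on them. Fix $\ell\ge12$ such that
\begin{equation}\label{ell}
\max_j|\langle v,a_j\rangle|\ge8\qquad\text{whenever }|v|=\ell.
\end{equation}
We first treat a ball in which the surface is close to a cone whose vertex lies outside the ball.

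\begin{lemma}\label{cone}
There are constants $\beta_0\in(0,1)$ and $C$ with the following property. Suppose that $|x-y|=\ell\rho>0$, that $\Area(B(x,6\rho))\le36\Lambda\rho^2$ with $\Lambda\ge1$, and that
$$
\beta:=\int_{B(x,6\rho)}\frac{h_y^2}{|X-y|^4}\le\beta_0.
$$
Let $D$ be the set of points over $B(x,\rho)$ whose $a_j$-rays leave $\overline B(x,2\rho)$ for all $j=1,2,3$. Then
$$
\mu(D)\le C\sqrt\Lambda\,\beta^{1/6}\mu(B(x,6\rho))+C\beta.
$$
\end{lemma}

\begin{proof}
We may assume $x=0$ and $\rho=1$. Put $h=h_y$ and $s=\mu(B(6))$. Over $B(6)$ we have $6\le|X-y|\le\ell+6$, so $\int_{B(6)}h^2\le C\beta$.

Suppose first that $s\le\eps_0$. Then $|K|\le1$ over $B(3)$ by Lemma \ref{reg}. Multiply the first equation of (\ref{support}) by $\phi^2h$, where $\phi$ is a cutoff function supported in $B(3)$ and equal to $1$ on $B(1)$. This gives $\int_{B(1)}|\nabla h|^2\le C\beta$. The second equation then gives $\mu(D)\le\mu(B(1))\le C\beta$.

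Now suppose that $s>\eps_0$, so that $\sqrt s\le Cs$. Note that $\beta>0$ by (\ref{support}). Put $\theta=\beta^{1/3}$ and $\tilde h=\max\{-\theta,\min\{h,\theta\}\}$. Let $\phi$ be a cutoff function supported in $B(6)$ and equal to $1$ on $B(3)$. By (\ref{support}),
$$
\int_{\{|h|<\theta\}}\phi|\nabla h|^2=2\int\phi|K|h\tilde h-\int\tilde h\langle\nabla\phi,\nabla h\rangle
\le C\theta s+C\sqrt{\beta s}\le C\theta s.
$$
Over $B(3)$ we have $|K|\le|\nabla h|^2$ where $|h|<\theta$, while the set where $|h|\ge\theta$ has area at most $C\beta/\theta^2=C\theta$. The Cauchy--Schwarz inequality on these two sets gives
\begin{equation}\label{length}
\int_{B(3)}|K|^{1/2}\le C\sqrt{\Lambda\theta s}+C\sqrt{\theta s}\le C\sqrt\Lambda\,\beta^{1/6}s.
\end{equation}

By (\ref{ell}) there is a $j$ with $|\langle y,a_j\rangle|\ge8$. Then $|\langle X-y,a_j\rangle|\ge2$ over $B(6)$. Define $\Omega$ as in Lemma \ref{escape}, with $a=a_j$ and $\tau=1/(\ell+6)$. On $\Omega$ we have $|h|\ge1$, so the area of $\Omega$ is at most $C\beta$. If $\beta_0$ is small, Lemma \ref{escape} applies, and together with (\ref{length}) it proves the assertion.
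\end{proof}

By Lemma \ref{mono}, the surface is close to a cone about any given point at all but boundedly many scales. This is the starting point of quantitative stratification \cite{CN}. We need finitely many vertices whose remaining scales carry little of the measure $\mu$. We find them by a random choice.

\begin{proposition}\label{three}
For $\eps\in(0,1)$ there is a constant $C_\eps$ with the following property. If $\Area(B(10))\le\Lambda$ with $\Lambda\ge1$, then the set $\E=\E_{a_1}\cap\E_{a_2}\cap\E_{a_3}\cap X^{-1}(B(1))$ satisfies
$$
\mu(\E)\le\eps\,\mu(B(2))+e^{C_\eps\Lambda^4}.
$$
\end{proposition}

\begin{proof}
In this proof $C$ does not depend on $\eps$ or $\Lambda$. Put $\beta=\beta_0\eps^6\Lambda^{-3}$. Let $\sigma$ be the restriction of $X_*\mu$ to $B(1)$, and let $s$ be its total mass. The measure $\sigma$ has no atoms.

For $y\in B(1)$, put $S_i(y)=\{x\,;\,2^{-i}\le|x-y|<2^{1-i}\}$. Call an integer $i\ge0$ \emph{bad for $y$} if
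$$
\int_{S_{i-1}(y)\cup S_i(y)\cup S_{i+1}(y)}\frac{h_y^2}{|X-y|^4}>\beta.
$$
By Lemma \ref{mono}, the same integral over $B(y,9)$ is at most $\Lambda$. So at most $3\Lambda/\beta$ integers are bad for $y$. Let $\mathcal B$ be the set of pairs $(x,y)\in B(1)\times B(1)$ such that $x\in S_i(y)$ for some $i$ which is bad for $y$.

Each $S_i(y)$ can be divided into a bounded number of Borel sets $Q$ of diameter less than $2^{-i}$. For $x\in Q$ we have $Q\subset B(x,|x-y|)$. Hence the $\sigma$-integral of $1/\sigma(B(x,|x-y|))$ over $x\in Q$ is at most $1$, and
\begin{equation}\label{pairs}
\iint_{\mathcal B}\frac{d\sigma(x)\,d\sigma(y)}{\sigma(B(x,|x-y|))}\le\frac{C\Lambda s}\beta.
\end{equation}

Let $Y\subset B(1)$ be a Poisson point process with intensity $\lambda\sigma$, where $\lambda>0$. Let $Z$ be the set of $x\in B(1)$ that have a nearest point $y$ in $Y$ with $(x,y)\in\mathcal B$. If $Y$ is empty, put $Z=B(1)$. A Borel set $U$ is free of points of $Y$ with probability $e^{-\lambda\sigma(U)}$. Mecke's formula \cite[Theorem 4.1]{LP} states that
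$$
\mathbf E\sum_{y\in Y}f(y,Y)=\lambda\int\mathbf Ef(y,Y\cup\{y\})\,d\sigma(y)
$$
for measurable $f\ge0$. It follows that $\mathbf E\,\sigma(Z)\le se^{-\lambda s}+F(\lambda)$, where
$$
F(\lambda)=\iint_{\mathcal B}\lambda\,e^{-\lambda\sigma(B(x,|x-y|))}\,d\sigma(x)\,d\sigma(y).
$$
The integral $\int_0^\infty F(\lambda)\,d\lambda/\lambda$ equals the left side of (\ref{pairs}). So, with $L=\Lambda/(\eps\beta)$, there is a $\lambda$ such that
$$
e^{-L}\eps/\Lambda\le\lambda\le\eps/\Lambda\qquad\text{and}\qquad F(\lambda)\le C\eps s.
$$
We have $se^{-\lambda s}\le1/\lambda$ and $\mathbf E\,\#Y=\lambda s$. Therefore we can fix a finite set $Y$ with
\begin{equation}\label{net}
\sigma(Z)+\Lambda\,\#Y\le C\eps s+1/\lambda.
\end{equation}

We claim that
\begin{equation}\label{sum}
\mu(\E)\le\sigma(Z)+C\eps\,\mu(B(2))+C\Lambda\,\#Y.
\end{equation}
This is clear if $Y$ is empty. Otherwise put $\rho(x)=\dist(x,Y)/\ell$. This function is $\frac1{12}$-Lipschitz, and $\rho<1/6$ on $B(1)$. By Vitali's covering lemma there are countably many points $x_\nu\in B(1)\setminus(Z\cup Y)$ such that, with $\rho_\nu=\rho(x_\nu)$, the balls $B(x_\nu,\rho_\nu)$ cover this set and the balls $B(x_\nu,\rho_\nu/5)$ are disjoint. The balls $B_\nu=B(x_\nu,6\rho_\nu)$ lie in $B(2)$. If $z\in B_\nu$, then $\frac23\rho(z)\le\rho_\nu\le2\rho(z)$. Hence each point lies in a bounded number of the $B_\nu$.

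Let $y_\nu\in Y$ be nearest to $x_\nu$, and let $x_\nu\in S_i(y_\nu)$. Since $x_\nu\notin Z$, the integer $i$ is not bad for $y_\nu$. Since $6\rho_\nu\le|x_\nu-y_\nu|/2$, the ball $B_\nu$ lies in $S_{i-1}(y_\nu)\cup S_i(y_\nu)\cup S_{i+1}(y_\nu)$. Thus
$$
\beta_\nu:=\int_{B_\nu}\frac{h_{y_\nu}^2}{|X-y_\nu|^4}\le\beta.
$$
By bounded overlap and Lemma \ref{mono}, we also have $\sum_\nu\beta_\nu\le C\Lambda\,\#Y$ and $\Area(B_\nu)\le36\Lambda\rho_\nu^2$. For $p\in\E$ over $B(x_\nu,\rho_\nu)$, all three rays from $p$ leave $\overline B(x_\nu,2\rho_\nu)$, because $3\rho_\nu<1$. We apply Lemma \ref{cone} to each $\nu$ and sum, using $\sqrt\Lambda\,\beta^{1/6}\le\eps$. This proves (\ref{sum}).

By (\ref{net}) and (\ref{sum}), $\mu(\E)\le C\eps\,\mu(B(2))+C/\lambda$. Here
$$
1/\lambda\le(\Lambda/\eps)\exp\bigl(\beta_0^{-1}\eps^{-7}\Lambda^4\bigr).
$$
Replacing $\eps$ by $\eps/C$ completes the proof.
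\end{proof}

When five or more values lie on one great circle we use the following lemma instead. Its proof is the classical negative curvature argument, with the singular metric of \cite{CG} (compare \cite{Fu2}).

\begin{lemma}\label{four}
Given distinct $a_1,\dots,a_q\in\Si^2$ with $q\ge5$, and $\eps\in(0,1)$, there is a constant $C$ such that, for $r\ge1$,
$$
(q-4)A(r)\le\sum_jn(r+2,a_j)+\eps A(r+2)+C\Area(B(r+2)).
$$
\end{lemma}

\begin{proof}
Put $L=2q/\eps$, $c=q-4-\eps/2>0$ and $P=g^{-1}(\{a_1,\dots,a_q\})$. Define
$$
G_j=\log\frac2{|g-a_j|},\qquad u_j=\log(L+G_j),\qquad f=|K|^{1/2}\prod_je^{G_j-u_j}.
$$
Away from $P$ we have $\Delta G_j=|K|/2$, and hence
\begin{equation}\label{uj}
\Delta u_j\le\frac{|K|}{2L}-|\nabla u_j|^2.
\end{equation}
Since $u_j$ is bounded below, (\ref{uj}) holds on $\Sigma$ in the sense of distributions. Where $g$ is near $a_j$, the norm $|\nabla G_j|$ is comparable to $e^{G_j}|K|^{1/2}$. Therefore
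$$
L^{-q}|K|^{1/2}\le f\le C\Bigl(|K|^{1/2}+\sum_j|\nabla u_j|\Bigr).
$$
Testing (\ref{uj}) with the square of a cutoff function, we obtain
\begin{equation}\label{f2}
\int_{B(r+1)}f^2\le CA(r+2)+C\Area(B(r+2)).
\end{equation}

Where $K\ne0$ we have $\Delta\log|K|=4K$, so $\Delta\log f\ge c|K|/2$ there, away from $P$. The function $v=\frac12\log(1+f^2)$ is smooth on $\Sigma\setminus P$ and satisfies
$$
\Delta v\ge\frac{f^2}{1+f^2}\cdot\frac c2|K|\ge\frac c2|K|-C.
$$
In a conformal coordinate $z$ centered at a point of $P$, we have $f=O(1/|z|)$. So $v+\log|z|$ is bounded above and extends subharmonically. Thus $\Delta v$ has mass at least $-2\pi$ at each point of $P$. We test with a cutoff function supported in $B(r+1)$ and equal to $1$ on $B(r)$. Since $0\le v\le f$, this gives
$$
cA(r)\le\sum_jn(r+1,a_j)+C\int_{B(r+1)}(1+f).
$$
Finally, use $f\le\eps'f^2+1/\eps'$ with a small $\eps'>0$, and apply (\ref{f2}).
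\end{proof}

\begin{proof}[{\it Proof of Theorem \ref{main}}]
After a dilation we may assume $\eta r=2$, so that $r\ge20$. If $k\ge5$, then (\ref{local}) follows from Lemma \ref{four}, since $\Area(B(r+2))\le4\Lambda\eta^{-2}$. So let $\kappa=k$.

Any $k+1$ of the values span $\R^3$. Hence a point that belongs to more than $k$ of the sets $\E_{a_j}$ belongs to $\E_{a_i}\cap\E_{a_j}\cap\E_{a_l}$ for some linearly independent triple. Summing Lemma \ref{rays} over the $q$ values, we get
$$
(q-k)A(r)\le\sum_jn(r+2,a_j)+q\sum\mu\bigl(\E_{a_i}\cap\E_{a_j}\cap\E_{a_l}\cap X^{-1}(B(r))\bigr),
$$
where the last sum is over the linearly independent triples.

Take a maximal $1$-separated subset of $B(r)$. It has at most $C\eta^{-3}$ points $x$. The balls $B(x,1)$ cover $B(r)$, and the balls $B(x,2)$ lie in $B(r+2)$ and have bounded overlap. Since $B(x,r)\subset B(2r)$, Lemma \ref{mono} gives $\Area(B(x,10))\le100\Lambda$. We apply Proposition \ref{three} to each triple and each center $x$, with a sufficiently small multiple of $\eps$. Adding the results gives (\ref{local}).
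\end{proof}

\section{Applications}
In this section $a_1,a_2,a_3\in\Si^2$ are three values that do not lie on a great circle.

\subsection{Total curvature of minimal surfaces in a ball}
Ilmanen \cite{Il} bounded the total curvature in a ball by the area and the genus in a larger ball. The next theorem replaces the genus by the number of points with three prescribed normals.

\begin{theorem}\label{total}
There is a constant $C$, depending only on $a_1,a_2,a_3$, with the following property. If a minimal surface is proper over $B(4r)$ and $\Area(B(4r))\le\Lambda r^2$ with $\Lambda\ge1$, then
$$
\frac1{4\pi}\int_{B(r)}|K|\le2\sum_{j=1}^3n(2r,a_j)+e^{C\Lambda^4}.
$$
\end{theorem}

\begin{proof}
Put $r_0=r$ and $r_{i+1}=(1+2^{-i}/10)r_i$. Then $r_i\le e^{1/5}r<2r$. Theorem \ref{main}, with $q=3$, $\kappa=2$ and $\eps=1/16$, gives
$$
A(r_i)\le\sum_jn(2r,a_j)+\frac1{16}A(r_{i+1})+10^3\,8^ie^{C\Lambda^4}.
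$$
Multiply by $16^{-i}$ and sum over $i$, using $A(r_i)\le A(2r)<\infty$.
\end{proof}

By Proposition \ref{towers}, the theorem is false for three equally spaced points of a great circle.

\subsection{Gauss map of embedded minimal surfaces}
Recall that a complete minimal surface of finite total curvature is proper and is conformally a compact surface with finitely many punctures. Its Gauss map extends to a branched covering of $\Si^2$, so only limit normals at the ends can be omitted. If the surface is embedded, these normals are parallel \cite{Os, JM}.

\begin{theorem}\label{embedded}
The values omitted by the Gauss map of a connected, nonflat, properly embedded minimal surface with quadratic area growth lie on a great circle.
\end{theorem}

\begin{proof}
If the total curvature is infinite, this is part of Corollary \ref{defect}. Otherwise the omitted set is contained in a pair of antipodal points.
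\end{proof}

The curvature estimates of \cite{Fu1, Ka} for minimal surfaces require five omitted values. For embedded surfaces of bounded area, three values off a great circle are enough, whatever the genus.

\begin{corollary}\label{estimate}
For each $\Lambda$ there is a constant $C$, depending only on $\Lambda$ and $a_1,a_2,a_3$, with the following property. Let $M$ be an oriented minimal surface through $p$, properly embedded in $B(p,R)$, with area at most $\Lambda R^2$. If its Gauss map omits $a_1,a_2,a_3$, then
$$
|K(p)|^{1/2}\le\frac CR.
$$
\end{corollary}

\begin{proof}
Otherwise there are such surfaces $M_i$ with $p=0$, $R=1$ and $|K_i(0)|\to\infty$. Let $p_i$ maximize $(\frac12-|x|)|K_i(x)|^{1/2}$ on $M_i\cap\overline B(1/2)$. Translate $p_i$ to the origin and dilate by $|K_i(p_i)|^{1/2}$. On balls about the origin whose radii tend to infinity, the new surfaces have $|K|\le4$, and their area ratios are at most $4\Lambda$ by Lemma \ref{mono}.

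A subsequence converges smoothly, as pointed immersions, to a complete connected oriented minimal immersion $X$ with $|K|=1$ at the base point. By the curvature and area bounds, $X$ is proper and has quadratic area growth. By Hurwitz's theorem its Gauss map omits $a_1,a_2,a_3$. As a limit of embeddings, $X$ has no transverse self-intersection. Two minimal disks that touch without locally coinciding cross transversally nearby, so $X$ is a covering of a properly embedded minimal surface. That surface is two-sided, and with one of its orientations it omits $a_1,a_2,a_3$. This contradicts Theorem \ref{embedded}.
\end{proof}

\subsection{Gauss map of algebraic minimal surfaces}
Consider a connected complete minimal surface of finite total curvature and genus $\gamma$. Let it have $n$ ends, and let $M$ be the sum of their multiplicities. By \cite{JM} and Lemma \ref{mono},
$$
\deg g=\gamma-1+\frac{n+M}2,\qquad \Area(B(r))\le\pi Mr^2.
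$$

\begin{theorem}\label{algebraic}
There is a constant $C$, depending only on $a_1,a_2,a_3$, such that every surface as above whose Gauss map omits $a_1,a_2,a_3$ satisfies
$$
\gamma\le\deg g\le e^{CM^4}.
$$
In particular, for each $M$ only finitely many topological types can omit these three values.
\end{theorem}

\begin{proof}
Apply Theorem \ref{total} with $\Lambda=16\pi M$ and let $r\to\infty$. The left side tends to $\deg g$. The last assertion follows because $n\le M$.
\end{proof}

The classical estimates for this class use the Riemann--Hurwitz formula and give no upper bound on the genus. Whether any surface of finite total curvature omits three values remains open.

\end{document}
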